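\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ann}{ann}
\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Hopf centers in positive characteristic]
{An answer to the Brown--Zhang Question on Hopf centers in positive characteristic}
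\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an affine connected PI Hopf algebra over an algebraically closed field of positive characteristic is free of finite rank over a central Hopf subalgebra. In particular, every iterated Hopf Ore extension of such a field has a finite-dimensional restricted Hopf algebra, as Brown and Zhang proposed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$. Jacobson \cite{Ja} showed in 1952 that the enveloping algebra of a finite-dimensional Lie algebra over $\kk$ is a finite module over a central Hopf subalgebra. The modular representation theory of Lie algebras is built on this fact, and quantum groups at roots of unity behave in a similar way. Affine noetherian Hopf algebras satisfying a polynomial identity (PI) do not all have this structure. Gelaki and Letzter \cite{GL}, answering a question of Brown \cite{Br1}, found one that is not finite over any normal commutative Hopf subalgebra. See \cite{Br2} for a recent survey.

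An $n$-step \emph{iterated Hopf Ore extension} (IHOE) is a Hopf algebra $H$ with a chain of Hopf subalgebras $\kk=H_{(0)}\subset\dots\subset H_{(n)}=H$ such that $H_{(i)}=H_{(i-1)}[x_i;\sigma_i,\delta_i]$. The \emph{Hopf center} $C(H)$ is the largest central Hopf subalgebra of $H$. Brown and Zhang \cite{BZ} proved that every IHOE over $\kk$ is PI. By classifying the $2$-step IHOEs, they showed that each of these is finite over its Hopf center. The quotient $H/C(H)^+H$ is then a finite-dimensional analog of the restricted enveloping algebra. They asked whether this holds for any number of steps:
\[
\textit{Is every IHOE over $\kk$ a finite module over its Hopf center?}
\tag{Q1}\label{Q1}
\]
An IHOE is \emph{connected}, that is, its coradical is $\kk$. So one may ask for more:
\[
\textit{Is the same true of every affine connected PI Hopf algebra over $\kk$?}
\tag{Q2}\label{Q2}
\]

We answer both questions affirmatively. To our knowledge, \eqref{Q1} was previously settled only for $n\leq 2$. No chain of subalgebras is needed, and the coradical only has to be central.

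\begin{hypothesis}\label{hypA}
$H$ is an affine PI Hopf algebra over $\kk$ whose coradical lies in the center of $H$.
\end{hypothesis}

The main step of the proof works under a second hypothesis.

\begin{hypothesis}\label{hypB}
$H$ is an affine noetherian PI Hopf algebra over $\kk$, and either $H$ is connected or $\kk=\Fp$.
\end{hypothesis}

\begin{theorem}\label{thmA}
Let $H$ be a Hopf algebra over $\kk$.
\begin{enumerate}
\item If $H$ satisfies Hypothesis~\ref{hypA}, then $C(H)$ is affine and $H$ is a free $C(H)$-module of rank $p^m$ for some $m\geq0$. The Hopf algebra $H/C(H)^+H$ is connected of dimension $p^m$.
\item If $H$ is an $n$-step IHOE, then part \textup{(1)} applies, and $C(H)$ is the coordinate ring of a connected unipotent group of dimension $n$.
\end{enumerate}
\end{theorem}

Part (1) fails if the coradical is only assumed to be commutative, even when it is the group algebra of $\mathbb Z/p$ (Example~\ref{ex}).

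Our method comes from the work of Rogalski, Won and Zhang \cite{RWZ} on the Brown--Goodearl Conjecture, which builds on \cite{BG,WZ}. Their key point is that tensoring with a finite-dimensional module has an exact adjoint. It therefore preserves projectives, and it converts a question about any finite-dimensional module into one about the unit object. We apply this to the simple modules at the \emph{generic} points of $H$. Preservation of projectives shows that finite-dimensional modules act on the generic points by finite correspondences. Reduction to the unit object shows that these correspondences can be reversed, so that they define a group. This group turns out to have a useful linear representation, which leads to the following result.

\begin{theorem}\label{thmB}
Assume Hypothesis~\ref{hypB}. Then every finite-dimensional $H$-module is annihilated by a Hopf ideal of finite codimension. The intersection of all such Hopf ideals is zero.
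\end{theorem}

Theorem~\ref{thmA} also shows that several finiteness conditions agree in the connected case.

\begin{theorem}\label{thmC}
For a connected Hopf algebra $H$ over $\kk$, the following are equivalent.
\begin{enumerate}
\item $H$ is affine and PI.
\item $H$ is a finite module over an affine central Hopf subalgebra.
\item The center of $H$ is affine and $H$ is a finite module over it.
\item $H$ is noetherian and PI.
\end{enumerate}
If these hold and $H$ is prime, then the PI degree of $H$ is a power of $p$.
\end{theorem}

The implication (4)$\Rightarrow$(1) is a recent theorem of Huang, Tang, Wang and Zhang \cite{HTWZ}. The statement on the PI degree was proved for IHOEs in \cite{BZ}.

Section~\ref{sec1} collects what we need about connected and PI Hopf algebras. In Section~\ref{sec2} we construct the group mentioned above, and in Section~\ref{sec3} we use it to produce primitive elements. Section~\ref{sec4} turns primitive elements into central Hopf subalgebras. Theorems~\ref{thmA}--\ref{thmC} are proved in Section~\ref{sec5}, and Section~\ref{sec6} lists what remains open.

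\section{Preliminaries}\label{sec1}

We write $\Delta(h)=h_1\otimes h_2$ and $H^+=\ker\epsilon$. The space of primitive elements is $P(H)$. Modules are left modules unless we say otherwise.

Let $K$ be a Hopf subalgebra of $H$ that contains the coradical. Put $W_{-1}=0$,
\[
W_n=\Delta^{-1}(H\otimes K+W_{n-1}\otimes H),\qquad
E(K)=\{y\in H\mid \Delta(y)-y\otimes1\in K\otimes H\}.
\]
Then $W_0=K$, $\bigcup_nW_n=H$, $W_iW_j\subseteq W_{i+j}$ and $\Delta(W_n)\subseteq\sum_jW_j\otimes W_{n-j}$; see \cite[Section 5.2]{Mo}. The first part of the next lemma goes back to Radford \cite{Ra}.

\begin{lemma}\label{wedge}
Let $K$ be as above.
\begin{enumerate}
\item $H$ is a free right $K$-module with a basis containing $1$, and $W_1=E(K)K$.
\item Every subbialgebra of $H$ containing $K$ is a Hopf subalgebra.
\item Suppose $K$ is central, and let $\pi\colon H\to\overline H=H/K^+H$ be the projection. Then $\overline H$ is connected, $\pi(E(K))=\kk+P(\overline H)$, and $E(K)\cap\pi^{-1}(\kk)=K$.
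\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $W_n/W_{n-1}$ is a right Hopf module over $K$, so it is free on its coinvariants \cite[Theorem 1.9.4]{Mo}. For $n=1$ the coinvariants are $E(K)/K$.

(2) A linear map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is \cite[Lemma 5.2.10]{Mo}. Apply this to the identity map of the subbialgebra.

(3) The coradical of $\overline H$ lies in the image of the coradical of $H$ \cite[Corollary 5.3.5]{Mo}, so it is $\kk$. Since $H$ is faithfully flat over $K$, the functor $X\mapsto X/XK^+$ is an equivalence from relative $(K,H)$-Hopf modules to right $\overline H$-comodules \cite[Theorem 1]{Ta}. It sends $K$ to $\kk$ and $H/K$ to $\overline H/\kk$. The morphisms $K\to H/K$ form the space $E(K)/K$, and the morphisms $\kk\to\overline H/\kk$ form the space $(\kk+P(\overline H))/\kk$. Hence $\pi$ identifies these two spaces.
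\end{proof}

The following growth argument is familiar for restricted enveloping algebras; compare \cite{PP}.

\begin{lemma}\label{growth}
In a bialgebra of finite GK dimension, a finite-dimensional space $X$ of primitive elements generates a finite-dimensional Lie algebra.
\end{lemma}

\begin{proof}
Suppose not. Then the span of the brackets of length at most $r$ grows strictly with $r$. So $(\kk+X)^r$ contains linearly independent primitive elements $y_1,\dots,y_r$. The $2^r$ products $y_{i_1}\cdots y_{i_t}$ with $i_1<\dots<i_t$ are linearly independent. Indeed, the iterated coproduct followed by $(\mathrm{id}-\epsilon)^{\otimes t}$ kills the products of length less than $t$, and sends those of length $t$ to linearly independent symmetric tensors. Thus $\dim(\kk+X)^{r^2}\geq2^r$ for all $r$, a contradiction.
\end{proof}

Affine PI algebras have finite GK dimension \cite[Chapter 10]{KL}, so the next lemma applies to affine connected PI Hopf algebras.

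\begin{lemma}\label{conn}
Let $H$ be an affine connected Hopf algebra of finite GK dimension.
\begin{enumerate}
\item $H$ is noetherian.
\item If $\dim P(H)=\infty$, then some element of $P(H)$ is transcendental over $\kk$ and commutes with $P(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D$ be a finite-dimensional subcoalgebra generating $H$, with coradical filtration $\{D_i\}$. Let $F_n$ be the sum of the products $D_{i_1}\cdots D_{i_t}$ with $i_1+\dots+i_t\leq n$. This is a bialgebra filtration with $F_0=\kk$ and $F_n\subseteq D^n$. So $G=\operatorname{gr}_FH$ is an affine graded bialgebra of finite GK dimension with $G_0=\kk$.

The bialgebra $G'=\bigoplus_m(G^+)^m/(G^+)^{m+1}$ inherits a grading from $G$, with the same Hilbert series. It is generated by the finite-dimensional space $G^+/(G^+)^2$ of primitive elements. By Lemma~\ref{growth}, it is a quotient of the enveloping algebra of a finite-dimensional Lie algebra, so it is noetherian. The $G^+$-adic filtration is finite on each homogeneous component of $G$. Hence $G$ has the ascending chain condition on graded one-sided ideals, and $H$ is noetherian.

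(2) Let $B$ be the Hopf subalgebra generated by $P(H)$. By Lemma~\ref{wedge}(1), $H$ is a free right $B$-module, so $B$ is left noetherian. Thus $B^+=BX$ for some finite-dimensional $X\subseteq P(H)$. Let $B'$ be the Hopf subalgebra generated by $X$. Then $B$ is free over $B'$ with a basis containing $1$, and $B\otimes_{B'}\kk=\kk$. So $B=B'$.

The Lie algebra $\mathfrak n$ generated by $X$ is finite-dimensional by Lemma~\ref{growth}. Ordered monomials in a basis of $\mathfrak n$ span the infinite-dimensional algebra $B$, so some $x\in\mathfrak n$ is transcendental. Choose a nonzero polynomial $f(t)=\sum_i\lambda_it^{p^i}$ with $f(\ad x)=0$ on $\mathfrak n$. Then $f(x)$ is primitive, transcendental, and central in $B$.
\end{proof}

Finally we record known facts about PI Hopf algebras. For PI rings in general we refer to \cite[Chapter 13]{MR}.

\begin{lemma}\label{facts}
Let $H$ be an affine noetherian PI Hopf algebra and let $d=\GKdim H$.
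\begin{enumerate}
\item The antipode of $H$ is bijective.
\item The ideals of finite codimension in $H$ have zero intersection.
\item There is an integer $\nu$ such that, for every algebraically closed field $\Omega\supseteq\kk$, all simple $H\otimes\Omega$-modules have dimension at most $\nu$ over $\Omega$.
\item $H$ has an artinian quotient ring $Q$. If $J$ is the radical of $Q$, then $Q/J=Q_1\times\dots\times Q_r$, where $Q_i$ is central simple over a finitely generated field $Z_i$ of transcendence degree $d$ over $\kk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Corollary 2]{Sk}, part (2) is Anan'in's theorem \cite{An}, and part (3) holds for all affine PI algebras. By \cite[Theorems 0.1 and 0.2]{WZ}, $H$ is Cohen--Macaulay and has a quasi-Frobenius quotient ring $Q$. The $Q_i$ are the quotient rings of the factors $H/\mathfrak p_i$ by the minimal primes. Every simple $Q$-module embeds in $Q$, so $\mathfrak p_i$ annihilates a nonzero left ideal of $H$. That left ideal has GK dimension $d$ by the Cohen--Macaulay property. Hence $\operatorname{trdeg}_\kk Z_i=\GKdim H/\mathfrak p_i=d$.
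\end{proof}

\section{Some key lemmas}\label{sec2}

In this section $H$ is an affine noetherian PI Hopf algebra, and we keep the notation of Lemma~\ref{facts}. Fix an algebraically closed field $\Omega$ of transcendence degree $d$ over $\kk$, and write $X_\Omega=X\otimes\Omega$. As the antipode is bijective, finite-dimensional modules over $H$ or $H_\Omega$ have both left and right duals.

\begin{definition}
A \emph{generic point} of $H$ is a pair $y=(i,\iota)$, where $1\leq i\leq r$ and $\iota\colon Z_i\to\Omega$ is a $\kk$-embedding. We write $V_y$ for the simple module of the matrix algebra $Q_i\otimes_{Z_i,\iota}\Omega$.
\end{definition}

The $V_y$ are exactly the simple $Q_\Omega$-modules of finite dimension over $\Omega$. They are simple and pairwise nonisomorphic over $H_\Omega$, because the inverse of a matrix is a polynomial in that matrix. The group $\Aut(\Omega/\kk)$ acts on generic points by $\tau(i,\iota)=(i,\tau\iota)$, with one orbit for each $i$. The module $V_{\tau y}$ is obtained from $V_y$ by applying $\tau$ to matrix entries. The stabilizers of any two generic points are commensurable, since the compositum of the two corresponding subfields of $\Omega$ is finite over each.

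The first lemma rests on the fact that tensoring with a dualizable object preserves projectives \cite[Section 6]{RWZ}. Related results on extending Hopf actions to quotient rings are in \cite{SV}.

\begin{lemma}\label{extend}
Let $M$ be a finite-dimensional $H$-module. The algebra map $H\to\End(M)\otimes H$ induced by $\Delta$ extends uniquely to an algebra map
\[
\varphi_M\colon Q\to\End(M)\otimes Q,
\]
and $\varphi_{M\otimes M'}=(\mathrm{id}\otimes\varphi_{M'})\varphi_M$. For each generic point $y$, every composition factor of $M\otimes V_y$ has the form $V_{y'}$.
\end{lemma}

\begin{proof}
The $H$-module $M\otimes H$ is projective, so a regular element $c\in H$ acts injectively on it. This action commutes with right multiplication on the second factor. Localizing, $c$ acts injectively on the right $Q$-module $M\otimes Q$, and hence bijectively, as that module has finite length. So $c$ becomes invertible in $\End_Q(M\otimes Q)=\End(M)\otimes Q$. This gives $\varphi_M$, and the formula follows from uniqueness. Through $\varphi_M$, the $H_\Omega$-module $M\otimes V_y$ is a $Q_\Omega$-module, which gives the last statement.
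\end{proof}

Next we examine the unit object. Call a finite-dimensional $H_\Omega$-module \emph{rational} if each of its composition factors has the form $M_\Omega$ for a simple $H$-module $M$.

\begin{lemma}\label{rational}
A finite-dimensional $H_\Omega$-module with rational socle is rational.
\end{lemma}

\begin{proof}
It suffices to show that $\Ext^1_{H_\Omega}(V,M_\Omega)=0$ when $M$ is a simple $H$-module and $V$ is simple but not rational. This space is dual to $\Tor_1^H(M',V)$, where $M'$ is the right module $\Hom_\kk(M,\kk)$.

The ideal $\mathfrak q=\ann_HV$ is prime, and it has infinite codimension because $V$ is not rational. Nonzero central elements of $H/\mathfrak q$ act invertibly on $V$. By Posner's theorem, $V$ is a module over the simple artinian quotient ring of $H/\mathfrak q$, so it is flat over $H/\mathfrak q$. Therefore
\[
\Tor_1^H(M',V)\cong\Tor_1^H(M',H/\mathfrak q)\otimes_{H/\mathfrak q}V.
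\]
Since $H$ is noetherian, $\Tor_1^H(M',H/\mathfrak q)$ is finite-dimensional over $\kk$. Its annihilator in the prime PI ring $H/\mathfrak q$ is thus nonzero, and so contains a nonzero central element. That element is invertible on $V$, so the tensor product vanishes.
\end{proof}

Write $y\approx y'$ if $V_{y'}$ is a composition factor of $M\otimes V_y$ for some finite-dimensional $H$-module $M$. We may always take $M$ simple, so that $\dim_\Omega M\otimes V_y\leq\nu^2$.

\begin{lemma}\label{symmetric}
The relation $\approx$ is an equivalence relation preserved by $\Aut(\Omega/\kk)$.
\end{lemma}

\begin{proof}
Only symmetry needs proof. Let $V_{y'}$ be a composition factor of $M\otimes V_y$. Let $X$ be the dual of $V_{y'}$ for which $-\otimes_\Omega X$ is left adjoint to $-\otimes_\Omega V_{y'}$. Let $M^\vee$ be the dual of $M$ for which $M^\vee\otimes-$ is right adjoint to $M\otimes-$.

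The evaluation map $V_{y'}\otimes_\Omega X\to\Omega$ shows that the trivial module $\Omega$ is a composition factor of $M\otimes V_y\otimes_\Omega X$. So the latter has a quotient $Y$ with socle $\Omega$, and $Y$ is rational by Lemma~\ref{rational}. By adjunction,
\[
0\neq\Hom_{H_\Omega}(M\otimes V_y\otimes_\Omega X,\,Y)\cong
\Hom_{H_\Omega}(V_y,\,M^\vee\otimes Y\otimes_\Omega V_{y'}).
\]
Hence $V_y$ is a composition factor of $M^\vee\otimes M''\otimes V_{y'}$ for some simple $H$-module $M''$.
\end{proof}

Fix a generic point $x=(i,\iota)$, and put
\[
Z=\iota(Z_i),\qquad \Sigma=\Aut(\Omega/Z),\qquad
\Gamma=\{\tau\in\Aut(\Omega/\kk)\mid x\approx\tau x\}.
\]
Thus $\Sigma$ is the stabilizer of $x$. By Lemma~\ref{symmetric}, $\Gamma$ is a group containing $\Sigma$.

\begin{proposition}\label{normal}
There is a normal subgroup $N$ of $\Gamma$ such that $N\cap\Sigma$ has finite index in both $N$ and $\Sigma$.
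\end{proposition}

\begin{proof}
By a theorem of Schlichting \cite{Sc} and Bergman--Lenstra \cite{BL}, this holds for any subgroup $\Sigma$ of any group $\Gamma$ for which the indices $[\Sigma:\Sigma\cap\tau\Sigma\tau^{-1}]$, $\tau\in\Gamma$, are bounded. Here that index is the size of the $\Sigma$-orbit of $\tau x$. Choose a simple $M$ such that $V_{\tau x}$ is a composition factor of $M\otimes V_x$. The group $\Sigma$ permutes the composition factors of $M\otimes V_x$, so the orbit has at most $\nu^2$ elements.
\end{proof}

\section{Generic points and finite Hopf quotients}\label{sec3}

In this section $H$ satisfies Hypothesis~\ref{hypB}, and the notation of Section~\ref{sec2} remains in force. We first construct a finite-dimensional representation of $\Gamma$. Extracting a linear group from correspondences of bounded degree is in the spirit of Weil's group chunk theorem and Hrushovski's group configuration, although we use neither.

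Choose algebra generators $b_1,\dots,b_t$ of $H$ and weights $w_j\geq1$ as follows. If $H$ is connected, take a finite-dimensional subcoalgebra $D$ generating $H$ and a basis of $D^+$ adapted to the coradical filtration. Let $w_j$ be the coradical degree of $b_j$. Then
\[
\Delta(b_j)\in1\otimes b_j+H\otimes\Big(\kk+\sum_{w_l<w_j}\kk b_l\Big).
\tag{E3.0.1}\label{triangular}
\]
If $H$ is not connected, take a basis of a finite-dimensional generating subcoalgebra and set all $w_j=1$.

List as $g_1,\dots,g_\ell\in\Omega$ the eigenvalues on $V_x$ of all nonempty words of length at most $2\nu$ in the $b_j$. Let $d_a\geq1$ be the total weight of the word that gives $g_a$. With $s$ an indeterminate, put
\[
T=\kk[g_1,\dots,g_\ell],\qquad
R=\kk[s,s^{d_1}g_1,\dots,s^{d_\ell}g_\ell]\subseteq\Omega[s].
\]
The ring $R$ is graded by degree in $s$, with finite-dimensional components. We let $\Gamma$ act on $\Omega[s]$ fixing $s$.

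\begin{lemma}\label{valuation}
Let $\tau\in\Gamma$.
\begin{enumerate}
\item $\tau(R)$ is integral over $R$, and $\tau(T)$ is integral over $T$.
\item $T$ has transcendence degree $d$ over $\kk$.
\item Suppose $H$ is connected. Let $(\cO,\mathfrak m)$ be a valuation ring of $\Omega(s)$ with $R\subseteq\cO$ and $s\in\mathfrak m$. Then for each $a$ there is an $a'$ with $s^{d_a}\tau(g_a)\equiv s^{d_{a'}}g_{a'}\pmod{\mathfrak m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Shirshov's theorem \cite[Section 4.2]{Ro}: if a finitely generated algebra over a commutative ring satisfies a monic multilinear identity of degree $n$, and all words of length at most $n$ in the generators are integral, then the algebra is a finitely generated module.

Let $\cO$ be any valuation ring of $\Omega(s)$ containing $R$. Consider the $\cO$-algebra of operators on $V_x\otimes_\Omega\Omega(s)$ generated by the $s^{w_j}b_j$. It satisfies the standard identity of degree $2\nu$, and its words of length at most $2\nu$ have their eigenvalues in $\cO$. So it is a finitely generated $\cO$-module, and it stabilizes a free $\cO$-lattice $\Lambda$.

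Choose $M$ such that $V_{\tau x}$ is a composition factor of $M\otimes V_x$. By the choice of generators and weights, the lattice $M\otimes\Lambda$ is stable under the $s^{w_j}b_j$. Let $b$ be the word that gives $g_a$. Then $\tau(g_a)$ is an eigenvalue of $b$ on $V_{\tau x}$, hence on $M\otimes V_x$. Since $s^{d_a}b$ preserves $M\otimes\Lambda$, we get $s^{d_a}\tau(g_a)\in\cO$.

(1) As $\cO$ was arbitrary, $\tau(R)$ is integral over $R$. Setting $s=1$ gives the statement for $T$.

(2) For $h\in H$ there is an $n$, independent of $\cO$, such that $s^nh$ preserves $\Lambda$. So, as in (1), the eigenvalues of $h$ on $V_x$ are integral over $T$. These eigenvalues include the image of the center of $H/\mathfrak p_i$, which generates the field $Z$.

(3) By \eqref{triangular}, $s^{w_j}b_j$ acts on $M\otimes\Lambda$ as $1\otimes s^{w_j}b_j$ modulo $s$. So, modulo $\mathfrak m$, the characteristic polynomial of $s^{d_a}b$ on $M\otimes\Lambda$ is a power of its characteristic polynomial on $\Lambda$. Now compare roots.
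\end{proof}

\begin{lemma}\label{linear}
There is a finite-dimensional $\Gamma$-stable $\kk$-subspace $U\subseteq\Omega^N$ such that $\Omega$ is algebraic over $\kk(U)$ and every element of $\Gamma$ acts on $U$ with finite order.
\end{lemma}

\begin{proof}
The group $N$ has finite orbits on $\Omega$, because $\Sigma$ does. Let $U_0$ be the finite set of coefficients of the polynomials $\prod_{g\in Ng_a}(X-g)$, $1\leq a\leq\ell$. By Lemma~\ref{valuation}, the elements of $U_0$ are integral over $T$, and $\Omega$ is algebraic over $\kk(U_0)$. Let $U$ be the $\kk$-span of $\Gamma U_0$. Since $N$ is normal in $\Gamma$, we have $U\subseteq\Omega^N$.

\emph{Step 1: $U$ lies in a finitely generated field.} Let $Z^{\rm sep}$ be the separable closure of $Z$ in $\Omega$. Choose powers $q_0,q_1$ of $p$ such that $q_1\geq\nu^2$ and $u^{q_0}\in Z^{\rm sep}$ for all $u\in U_0$.

Let $\tau\in\Gamma$, and choose a simple $M$ such that $V_{\tau x}$ is a composition factor of $M\otimes V_x$. The field $\tau(Z)$ is generated by certain eigenvalues of elements $h\in H$ on $M\otimes V_x$. The characteristic polynomial of $h$ on this module has degree at most $\nu^2$. Its coefficients lie in $Z$, since it comes from a reduced characteristic polynomial in $\End(M)\otimes Q_i$. So $\tau(Z)^{q_1}\subseteq Z^{\rm sep}$.

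For $u\in U_0$, the element $\tau(u)^{q_0}$ is separable over $\tau(Z)$. Hence $\tau(u)^{q_0q_1}$ lies in $Z'=(Z^{\rm sep})^{N\cap\Sigma}$, which is a finite extension of $Z$. Therefore $U$ and $T$ lie in
\[
L=(Z')^{1/q_0q_1}(g_1,\dots,g_\ell).
\]
This field is finitely generated over $\kk$, and so it is finite over the fraction field of $T$.

\emph{Step 2: $U$ is finite-dimensional.} Let $\widetilde R$ be the integral closure of $R$ in $L(s)$. It is a finitely generated $R$-submodule of $L[s]$. Hence $\{u\in L\mid s^nu\in\widetilde R\}$ is finite-dimensional over $\kk$ for each $n$. As $U_0$ is integral over $T$, we have $s^nU_0\subseteq\widetilde R$ for some $n$. Lemma~\ref{valuation}(1) then gives $s^nU\subseteq\widetilde R$.

\emph{Step 3: finite order.} In characteristic $p$ it is enough to show that every eigenvalue $\mu$ of $\tau\in\Gamma$ on $U$ is a root of unity. This is clear if $\kk=\Fp$, so let $H$ be connected. Take $0\neq u\in U$ with $\tau(u)=\mu u$.

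The element $s$ is not a unit of the noetherian normal domain $\widetilde R$. Let $v_1,\dots,v_e$ be the valuations of the height one primes containing it, and write
\[
\max_j\big(-v_j(u)/v_j(s)\big)=n/m,\qquad n\in\mathbb Z,\ m\geq1.
\]
Since $u\in\widetilde R[s^{-1}]$, the element $\omega=s^nu^m$ lies in $\widetilde R$, and $v_j(\omega)=0$ for some $j$. Extend this $v_j$ to $\Omega(s)$, with valuation ring $(\cO,\mathfrak m)$.

Now $\omega$ is a root of a monic polynomial $\Phi\in R[X]$. For each $l\geq0$, the element $\tau^l(\omega)=\mu^{ml}\omega$ is a root of $\tau^l(\Phi)\in\cO[X]$. By Lemma~\ref{valuation}(3), the monic polynomials $\tau^l(\Phi)$ have only finitely many reductions modulo $\mathfrak m$. So the elements $\mu^{ml}\omega$ have only finitely many residues. As $\omega$ is a unit of $\cO$, it follows that $\mu$ is a root of unity.
\end{proof}

Given a finite-dimensional $H$-module $M$, form the graph whose vertices are the generic points, with $y$ joined to $y'$ when $V_{y'}$ is a composition factor of $M\otimes V_y$. Write $y\sim y'$ when $y$ and $y'$ lie in the same connected component.

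\begin{proposition}\label{finite}
Every connected component of this graph is finite.
\end{proposition}

\begin{proof}
As $x$ was arbitrary, it suffices to treat the component $\mathcal X$ of $x$. Its stabilizer $\Gamma_M$ in $\Aut(\Omega/\kk)$ lies in $\Gamma$, by Lemma~\ref{symmetric}. The group $\Aut(\Omega/\kk)$ has finitely many orbits on vertices and on edges, so the same holds for $\Gamma_M$ acting on $\mathcal X$. A group acting in this way on a connected graph is generated by finitely many vertex stabilizers and finitely many further elements.

Each vertex stabilizer is commensurable with $\Sigma$, hence with $N$, so it has finite image in $\GL(U)$. Thus the image of $\Gamma_M$ in $\GL(U)$ is finitely generated. It is a torsion group by Lemma~\ref{linear}, and a finitely generated torsion linear group is finite \cite[Chapter 4]{We}.

The kernel of $\Gamma_M\to\GL(U)$ fixes $\kk(U)$. So it has finite orbits on $\Omega$, and hence on generic points. Therefore each of the finitely many $\Gamma_M$-orbits in $\mathcal X$ is finite.
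\end{proof}

Put $I_M=\bigcap_{n\geq0}\ann_HM^{\otimes n}$. This is a biideal, being the annihilator of the subbialgebra of the finite dual of $H$ generated by the matrix coefficients of $M$. The next theorem is the main step toward Theorems~\ref{thmA} and~\ref{thmB}.

\begin{theorem}\label{faithful}
Assume Hypothesis~\ref{hypB}. If $I_M=0$ for some finite-dimensional module $M$, then $H$ is finite-dimensional.
\end{theorem}

\begin{proof}
Suppose not, so that $d>0$. Choose $\theta\in Z_1$ transcendental over $\kk$, and take $x$ of the form $(1,\iota)$. By Proposition~\ref{finite} we may define, for each generic point $y$,
\[
\Psi_y(X)=\prod_{(1,\iota')\sim y}\big(1+\iota'(\theta)X\big).
\]
Some coefficient of $\Psi_x$ is transcendental over $\kk$. Let $F(y)$ be the corresponding coefficient of $\Psi_y$. Then $F$ is constant on connected components, and $F(\tau y)=\tau F(y)$ for all $\tau\in\Aut(\Omega/\kk)$. In particular $F(i,\iota')$ is purely inseparable over $\iota'(Z_i)$. After raising $F$ to a power of $p$, we obtain a central element $\bar f\in Z_1\times\dots\times Z_r$ of $Q/J$ that acts on every $V_y$ as the scalar $F(y)$. Lift it to $f\in Q$.

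We claim that a power of $f$ is central. Let $M_n=\bigoplus_{j\leq n}M^{\otimes j}$, and let
\[
\overline\varphi_n\colon Q\to\End(M_n)\otimes Q/J
\]
be the reduction of $\varphi_{M_n}$. If $h\in H$ lies in every $\ker\overline\varphi_n$, then $\Delta(h)\in H\otimes(H\cap J)$, because $I_M=0$. The counit kills the nilpotent ideal $H\cap J$, so $h=0$. Since $Q$ is artinian and each of its nonzero ideals meets $H$ nontrivially, $\overline\varphi_n$ is injective for some $n\geq1$.

For every $y$, all composition factors $V_{y'}$ of $M_n\otimes V_y$ satisfy $y'\sim y$. So $f-F(y)$ acts nilpotently on $M_n\otimes V_y$. This says that $\overline\varphi_n(f)-1\otimes\bar f$ is nilpotent. As $1\otimes\bar f$ is central, $\overline\varphi_n(f^q)=1\otimes\bar f^q$ for some power $q$ of $p$. By injectivity, $f^q$ is central in $Q$, as claimed.

The elements $\varphi_M(f^q)$ and $1\otimes f^q$ now commute, and their difference lies in the nilpotent ideal $\End(M)\otimes J$. So $z=f^{qq'}$ satisfies $\varphi_M(z)=1\otimes z$ for some power $q'$ of $p$. By Lemma~\ref{extend}, the same holds for every tensor power of $M$.

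Consider the nonzero left ideal $I=\{c\in H\mid cz\in H\}$. For $c\in I$ we have
\[
\Delta(cz)=c_1\otimes c_2z\quad\text{in }H\otimes Q,
\tag{E3.4.1}\label{inv}
\]
because both sides have the same image in every $\End(M^{\otimes j})\otimes Q$ and $I_M=0$. The left side lies in $H\otimes H$, so $\Delta(I)\subseteq H\otimes I$. It follows that $\epsilon(I)\neq0$, and that $\epsilon(c)1=S(c_1)c_2\in I$ for all $c\in I$. Hence $1\in I$. Now \eqref{inv} gives $\Delta(z)=1\otimes z$, so $z\in\kk$. But $z$ acts on $V_x$ by a scalar transcendental over $\kk$, a contradiction.
\end{proof}

\begin{corollary}\label{primitive}
If $H$ is an infinite-dimensional affine connected PI Hopf algebra, then $P(H)$ is infinite-dimensional.
\end{corollary}

\begin{proof}
By Lemma~\ref{conn}(1), $H$ satisfies Hypothesis~\ref{hypB}. Suppose $\dim P(H)<\infty$. By Lemma~\ref{facts}(2), the space $\kk+P(H)$ acts faithfully on some finite-dimensional module $M$. The coalgebra map $H\to H/I_M$ is then injective on $\kk+P(H)$, so it is injective \cite[Theorem 5.3.1]{Mo}. This contradicts Theorem~\ref{faithful}.
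\end{proof}

\section{The Hopf center}\label{sec4}

In this section $H$ is an affine Hopf algebra with central coradical, and $C=C(H)$. The inverse of a matrix with central entries has central entries. So the antipode sends central subcoalgebras to central subcoalgebras, and $C$ contains the coradical. We use the notation of Lemma~\ref{wedge} with $K=C$, and set
\[
E=E(C),\qquad E_0=\{y\in E\mid[y,E]\subseteq C\}.
\]
For $y\in E$, write
\[
\Delta(y)=y\otimes1+\sum_ic^i\otimes y^i
\]
with linearly independent $c^i\in C$; the superscripts $i$ are indices. Coassociativity shows that $y^i\in E$, so $\Delta(E)\subseteq H\otimes E$. Since the $c^i$ are central,
\[
\Delta([y,h])=[y,h_1]\otimes h_2+\sum_ic^ih_1\otimes[y^i,h_2]
\qquad(h\in H).
\tag{E4.0.1}\label{comm}
\]
For $h\in E$ the first term equals $[y,h]\otimes1$ and the second lies in $C\otimes H$. Thus $[E,E]\subseteq E$.

\begin{lemma}\label{lower}
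Let $y\in E_0$.
\begin{enumerate}
\item Each $y^i$ lies in $E_0$.
\item $[y,W_n]\subseteq W_{n-1}$ for all $n\geq0$.
\item $y^q\in C$ for every sufficiently large power $q$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\psi(h)$ denote the second term of \eqref{comm}. For $h\in E$ we have $[y,h]\in C$, so $\psi(h)\in H\otimes C$. Since $\Delta(E)\subseteq H\otimes E$, we obtain
\[
\sum_ic^i\otimes[y^i,h]=(S(h_1)\otimes1)\,\psi(h_2)\in H\otimes C.
\]
Hence $[y^i,h]\in C$ for all $i$.

(2) We use induction on $n$. The case $n=0$ is clear, and the case $n=1$ holds because $W_1=EC$. Let $n\geq2$ and $h\in W_n$. We must show that \eqref{comm} lies in $H\otimes C+W_{n-2}\otimes H$.

The first term lies in $\sum_j[y,W_j]\otimes W_{n-j}$. The summand with $j=n$ is in $H\otimes C$, and the others are in $W_{n-2}\otimes H$ by induction. The second term lies in $\sum_{i,j}W_j\otimes[y^i,W_{n-j}]$. The summands with $j\leq n-2$ are in $W_{n-2}\otimes H$. The others are in $H\otimes C$, by (1) and the case $n=1$.

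(3) Choose $n$ such that $W_n$ generates $H$, and let $q>n$ be a power of $p$. By (2), $\ad(y^q)=(\ad y)^q$ kills $W_n$. So $y^q$ is central for every $y\in E_0$. Let $C'$ be the central subalgebra generated by $C$ and all these $q$-th powers.

By (1), the commutators of the elements $a_i=c^i\otimes y^i$ lie in the central subalgebra $C\otimes C$. Jacobson's formula gives $(\sum_ia_i)^p\in\sum_ia_i^p+C\otimes C$, and the $a_i^p$ commute with each other. Also $y\otimes1$ commutes with each $a_i$. Therefore
\[
\Delta(y^q)\in y^q\otimes1+\sum_i(c^i)^q\otimes(y^i)^q+C\otimes C\subseteq C'\otimes C'.
\]
So $C'$ is a subbialgebra, and it is a Hopf subalgebra by Lemma~\ref{wedge}(2). By the definition of the Hopf center, $C'=C$.
\end{proof}

\begin{proposition}\label{restricted}
If $H$ satisfies Hypothesis~\ref{hypA}, then $\overline H=H/C^+H$ is finite-dimensional.
\end{proposition}

\begin{proof}
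The Hopf algebra $\overline H$ is affine, connected and PI. Suppose it is infinite-dimensional. By Corollary~\ref{primitive} and Lemma~\ref{conn}(2), some $\bar y\in P(\overline H)$ is transcendental and commutes with $P(\overline H)$. By Lemma~\ref{wedge}(3), $\bar y=\pi(y)$ for some $y\in E$, and
\[
[y,E]\subseteq E\cap\ker\pi\subseteq C.
\]
So $y\in E_0$. Lemma~\ref{lower}(3) gives $\bar y^q\in\pi(C)=\kk$ for some $q$, a contradiction.
\end{proof}

The following examples show that the extra conditions in Hypotheses~\ref{hypA} and~\ref{hypB} cannot be dropped.

\begin{example}\label{ex}
(1) Let $H=\kk[u,v]\rtimes\langle g\rangle$, where $u,v$ are primitive and $g$ is group-like of order $p$, with $gug^{-1}=u+v$ and $gvg^{-1}=v$. This Hopf algebra is affine and PI, with coradical $\kk\langle g\rangle$ and center $\kk[u,v]^g$. Let $z(u,v)\in C(H)$. Then every translate $z(u,v+\lambda)$, $\lambda\in\kk$, lies in $C(H)$ and so is fixed by $g$. This gives $z(u+v-\lambda,v)=z(u,v)$ for all $\lambda$, so $z\in\kk[v]$. Hence $C(H)=\kk[v]$, and $H$ is not finite over it.

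(2) Suppose $\lambda\in\kk^\times$ is not a root of unity. Then no nonzero Hopf ideal of the group algebra $\kk[t^{\pm1}]$ annihilates the one-dimensional module $t\mapsto\lambda$. So over every $\kk\neq\Fp$, Theorem~\ref{thmB} fails without connectedness.
\end{example}

\section{Proofs of Theorems~\ref{thmA}--\ref{thmC}}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(1) By Lemma~\ref{wedge}, $H$ is free over $C=C(H)$ of rank $\dim\overline H$, and $\overline H$ is connected. The rank is finite by Proposition~\ref{restricted}, so $C$ is affine by the Artin--Tate lemma. The graded Hopf algebra associated with the coradical filtration of $\overline H$ is commutative \cite[Theorem 11.2.5]{Sw}. It is also finite-dimensional and local, so its dimension is a power of $p$ \cite[Section 14.4]{Wa}.

(2) An $n$-step IHOE over $\kk$ is an affine connected PI domain of GK dimension $n$ \cite{BOZZ,BZ}. By (1), $C(H)$ is an affine commutative Hopf domain of Krull dimension $n$ with coradical $\kk$. So it is the coordinate ring of a connected unipotent group of dimension $n$.
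\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $M$ be a finite-dimensional module. The noetherian bialgebra $B=H/I_M$ is a Hopf algebra, by the following standard argument. Let $D\subseteq H$ be a finite-dimensional subcoalgebra with image $\overline D\subseteq B$. The endomorphism $a\otimes b\mapsto a_1\otimes a_2b$ of the noetherian right $B$-module $\overline D\otimes B$ is surjective, because the corresponding endomorphism of $D\otimes H$ is. So it is bijective. The same map on $B\otimes B$ is then bijective, which means that $B$ has an antipode. Thus $I_M$ is a Hopf ideal.

Now $B$ satisfies Hypothesis~\ref{hypB}, so it is finite-dimensional by Theorem~\ref{faithful}. The last assertion follows from Lemma~\ref{facts}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Theorem~\ref{thmA} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Noetherian PI Hopf algebras are affine by \cite{HTWZ}, which gives (4)$\Rightarrow$(1). If $H$ is prime, the square of its PI degree is its rank over its center. This divides its rank $p^m$ over $C(H)$.
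\end{proof}

\section{Further questions}\label{sec6}

We have not been able to replace the polynomial identity in Theorem~\ref{thmA} by a growth condition.

\begin{question}
Is every affine connected Hopf algebra of finite GK dimension over $\kk$ a PI algebra?
\end{question}

In the proof of Proposition~\ref{restricted}, only Corollary~\ref{primitive} needs more than finite GK dimension. So the answer is positive if and only if every infinite-dimensional Hopf algebra in this class has an infinite-dimensional space of primitive elements.

Our proof gives no bound on the exponent $m$ in Theorem~\ref{thmA}.

\begin{question}
For an IHOE, can $m$ be bounded in terms of the number of steps and the degrees of the defining relations and coproducts?
\end{question}

Finally, Theorem~\ref{thmB} suggests that PI Hopf algebras over $\Fp$ are better behaved than those over larger fields.

\begin{question}
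Is every affine noetherian PI Hopf algebra over $\Fp$ a finite module over its center?
\end{question}

\end{document}
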